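\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\mb{\mathbb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cl}{\mathrm{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Jets along Hecke Correspondences and the Categorified Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhao lifted the commutator $[e_j,f_i]$ in Negu\c{t}'s quantum toroidal action to the derived categories of smooth moduli spaces of stable sheaves. We prove the categorical relation on every smooth projective surface and in every rank, with no stability or smoothness assumption. We identify the cone with a complex of jets, or of differential operators, of order $|i+j|-1$. We then show that the relation is optimal. For $i+j\neq0$ it does not split, and exactly $|i+j|$ modifications along the diagonal are needed to pass from one composition to the other. For $|i+j|\geq2$ the cone is not determined by $i+j$. In Zhao's setting we also determine all morphisms between the two compositions.
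\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $S$ be a connected smooth projective surface over $\mb C$, with canonical bundle $q$. The Heisenberg action of Nakajima \cite{Na} and Grojnowski \cite{Gr} has a counterpart in $K$-theory: the quantum toroidal algebra acts on the $K$-theory of moduli of sheaves. This is due to Feigin--Tsymbaliuk \cite{FT} and Schiffmann--Vasserot \cite{SV} for the plane, and to Negu\c{t} \cite{N1,N2} for projective surfaces. The generators $e_j$ and $f_i$ act by Hecke correspondences. Their commutator is a tautological class on the diagonal, and it depends only on $i+j$.

Fix an ample class $H$, a rank $r\geq1$ and a class $c_1$. Let $\mc M_k$ be the moduli scheme of slope stable sheaves with these invariants and $c_2=k$. Under the assumptions
\begin{equation}\label{AS}
\gcd(r,c_1\cdot H)=1,\qquad q\cong\mc O_S\ \text{ or }\ c_1(q)\cdot H<0,
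\end{equation}
which make $\mc M_k$ smooth and projective, Zhao \cite[Theorem 1.1]{Z2} lifted the commutator to Fourier--Mukai kernels. For $i+j=0$ he obtained a direct sum decomposition. For $i+j\neq0$ he obtained a morphism between $f_ie_j$ and $e_jf_i$ whose cone is filtered by objects on the diagonal.

This leaves two questions. The first is whether \eqref{AS} is needed. The second is what the cone is. A literal lift of the relation would say that the cone is the direct image from the diagonal of an object depending only on $i+j$. We remove \eqref{AS}, compute the cone, and show that the literal lift fails as soon as $|i+j|\geq2$.

\subsection{The main results}
Let $r$ be any integer. Let $\mf M$ be the derived stack of perfect complexes $F$ on $S$ of rank $r$ and Tor-amplitude $[-1,0]$ with $\Ext^{-1}(F,F)=\Ext^3(F,F)=0$. It contains every coherent sheaf of rank $r$ without zero-dimensional subsheaves. Let $\mc U$ be the universal complex on $\mf M\times S$.

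Let $\mf Z$ be the stack of fiber sequences $F_{-1}\to F_0\to\mc L\otimes\mb C_x$, where $F_{-1},F_0\in\mf M$, $x\in S$, and $\mc L$ is a line. The kernel $e_j$ is $\mc L^j$, read from $F_0$ to $F_{-1}$. The kernel $f_i$ is $\mc L^{i-r}$, read from $F_{-1}$ to $F_0$. Both compositions live on $\mf M\times\mf M\times S\times S$, where the first copy of $S$ always belongs to $e_j$. Let $\Delta$ be the diagonal map from $\mf M\times S$ to this product.

We have $f_ie_j=\theta_{+*}\Lambda_+$ for a line bundle $\Lambda_+$ on the fiber product $\mf Z_+=\mf Z\times_{\mf M}\mf Z$ over $F_{-1}$; see \eqref{kernels}. Let $I_+^\bullet$ be the derived adic filtration of the diagonal $\mf Z\to\mf Z_+$. Throughout the paper we put
\[m=i+j.\]
For $0\leq l<|m|$, we use the Schur functors of hook partitions to define
\begin{equation}\label{hooks}
h_m^l=\begin{cases}
q^{r-1-l}\det(\mc U)^{-1}\otimes\mb S_{(m-l,1^l)}(\mc U)[r-l]&m>0,\\
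q^{l}\det(\mc U)^{-1}\otimes\mb S_{(|m|-l,1^l)}(\mc U^\vee)[1-r+l]&m<0.
\end{cases}
\end{equation}

\begin{theorem}[See Theorem \ref{detailed}]\label{A}
Let $S$ and $r\in\mb Z$ be arbitrary. There are exact triangles
\[f_ie_j\to e_jf_i\to C_{i,j}\quad(m>0),\qquad e_jf_i\to f_ie_j\to C_{i,j}\quad(m<0),\]
and $C_{i,j}$ has a filtration with the $|m|$ graded pieces $\Delta_*h_m^l$. For $r\geq0$,
\begin{equation}\label{jets}
C_{i,j}\cong\begin{cases}
\theta_{+*}\sHom(\mc O/I_+^{m},\Lambda_+)[1]&m>0,\\
\theta_{+*}(\mc O/I_+^{|m|}\otimes\Lambda_+)&m<0.
\end{cases}
\end{equation}
If $m=0$, put $h_0^l=q^l\det(\mc U)^{-1}[1-r+2l]$. Then
\[f_ie_j\cong e_jf_i\oplus\bigoplus_{l=0}^{r-1}\Delta_*h_0^l\quad(r\geq0),\qquad
e_jf_i\cong f_ie_j\oplus\bigoplus_{l=r}^{-1}\Delta_*h_0^l\quad(r\leq0).\]
\end{theorem}

The complexes in \eqref{jets} are the differential operators and the jets of order at most $|m|-1$ along the fibers of the Hecke correspondence. Duality on $S$ gives the corresponding formulas for $r<0$.

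The theorem restricts to every open substack that is closed under Hecke modifications. One example is the union of the stacks $\mf M^s_k$ of slope stable sheaves with invariants $(r,c_1,k)$. Under \eqref{AS} the theorem also descends to the schemes $\mc M_k$, as explained in Section \ref{schemes}.

Call a morphism of kernels \emph{elementary} if its cone is $\Delta_*$ of a perfect complex. For $m\neq0$, the morphism in Theorem \ref{A} is a composition of $|m|$ elementary morphisms. The next theorem shows that this cannot be improved.

\begin{theorem}\label{B}
Let $S$ be arbitrary, $r\geq1$, $m\neq0$ and $\mc M_{k-1}\neq\emptyset$. Consider the kernels on $\mf M_k^s$ or, if \eqref{AS} holds, on $\mc M_k$.
\begin{enumerate}
\item Every zigzag of elementary morphisms between $f_ie_j$ and $e_jf_i$ has at least $|m|$ arrows. In particular, $C_{i,j}$ is $\Delta_*$ of a perfect complex if and only if $|m|=1$, and the extension of any two consecutive graded pieces is non-split.
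\item There is no isomorphism $f_ie_j\oplus K\cong e_jf_i\oplus K'$ with $K,K'$ in the triangulated category generated by $\Delta_*\mathrm{Perf}$. In particular, the triangle in Theorem \ref{A} does not split.
\item Suppose that $|m|\geq2$, and that $r\geq2$ or $k\geq2$. Then the cones $C_{i,m-i}$, for $i\in\mb Z$, are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}

If $\mc M_{k-1}$ is empty, then $e_jf_i=0$. The hypotheses in (3) are also needed; see Remark \ref{sharp}.

\begin{theorem}\label{C}
Assume \eqref{AS} and $\mc M_{k-1}\neq\emptyset$, and put $R=H^0(\mc M_{k-1},\mc O)$. On $\mc M_k\times\mc M_k\times S\times S$ we have
\[\Hom(f_ie_j,e_jf_i)\cong\begin{cases}R&m\geq0,\\0&m<0,\end{cases}\qquad
\Hom(e_jf_i,f_ie_j)\cong\begin{cases}0&m>0,\\R&m\leq0.\end{cases}\]
For $m\neq0$, every morphism between the two kernels that is invertible off the diagonal has cone $C_{i,j}$.
\end{theorem}

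Thus \eqref{jets} and Theorem \ref{B} describe the cones of \cite{Z2}.

\subsection{Strategy of the proof}
Following \cite{Z2}, we compare the two compositions on a common blow-up of two triple moduli spaces. Zhao identifies the two blow-ups by using smoothness and Zariski's main theorem. We instead give one moduli problem that represents both derived blow-ups (Theorem \ref{blowup}). Theorem \ref{A} then follows from the adic filtration.

For Theorem \ref{B} we apply the kernels to a point or a line in the moduli space. The lowest cohomology sheaves of the two results turn out to be a line bundle and its product with the $m$-th power of an ideal. A similar computation on the quadruple moduli space gives Theorem \ref{C}.

\subsection{Related work}
\subsubsection{Categorical commutators}
The rank one case is in \cite{Z1}, where Zhao also points out that the filtration has non-trivial extensions and gives a formula for them. The graded pieces in \cite{Z1,Z2} are written as truncated Koszul complexes, and such complexes compute hook Schur functors. Negu\c{t} \cite{N2} introduced the quadruple moduli space and lifted the relations among the $e_j$. The further elliptic Hall relations mentioned in \cite{Z2} are not treated here.

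\subsubsection{Derived blow-ups and projectivizations}
We use the derived blow-ups of Khan--Rydh and Hekking \cite{KR,H,HKR}, and the projectivizations and Hecke correspondences of Jiang \cite{J}. Zhao identified the analogous blow-ups for smooth quiver varieties in \cite{Z3}. In \cite{Z4} he proved the vanishing theorem recalled in Lemma \ref{vanishing}, and proposed combining these two results to compute commutators on quiver varieties.

\subsubsection{Singular moduli spaces}
Commutators of Hecke operators on singular stacks were computed in $K$-theory by Toda \cite{T} for stable pairs, and in homology by Mellit--Minets--Schiffmann--Vasserot \cite{MMSV}. Diaconescu--Porta--Sala \cite{DPS} constructed categorical left and right Hall actions.

\subsection{Organization of the paper}
Section \ref{s2} collects background. Section \ref{s3} studies the nested, triple, and quadruple stacks. Theorem \ref{A} is proved in Section \ref{s4}, and Theorems \ref{B} and \ref{C} in Section \ref{s5}.

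\section{Notation and background}\label{s2}
Functors and fiber products are derived unless we say otherwise. Gradings are cohomological, and $X^{\cl}$ is the classical truncation of $X$. We often omit pullbacks from the notation. Schur functors of complexes are defined by Young idempotents, so that $\mb S_\lambda(E[1])=\mb S_{\lambda'}(E)[|\lambda|]$. We set $\Sym^n=0$ for $n<0$.

The dualizing complex $\omega_X$ of a quasi-smooth stack is a line bundle shifted by the virtual dimension. The functor $\mb D=\sHom(-,\omega_X)$ is an anti-involution of bounded coherent complexes, and it commutes with proper schematic direct images \cite{AG,GR}.

\subsection{Derived projectivizations}
Let $E$ be perfect of Tor-amplitude $[-1,0]$ and rank $e$. The stack $\pi:\mb P(E)\to X$ classifies maps from $E$ to a line bundle that are surjective on $\mc H^0$. By \cite{J}, the map $\pi$ is proper, schematic and quasi-smooth. Its cotangent complex is $\Omega=\fib(E(-1)\to\mc O)$, and
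\begin{equation}\label{serre}
\omega_\pi=\det(E)(-e)[e-1],\qquad \Sym^nE\xrightarrow{\ \sim\ }\pi_*\mc O(n)\quad\text{for }n>-e.
\end{equation}
Write $\Omega^l=\wedge^l\Omega$. We need the following form of Bott's formula.

\begin{lemma}\label{bott}
Let $e\geq0$, $\mu\geq1$ and $0\leq l<\mu+e$. Then $\pi_*\Omega^l(\mu)$ is $\mb S_{(\mu-l,1^l)}E$ if $l<\mu$, and is zero otherwise.
\end{lemma}
\begin{proof}
In characteristic zero, the Koszul complex with terms $\wedge^lE\otimes\Sym^{\mu-l}E$ is split exact. Its summand of cycles in position $l$ is the object in the statement. The triangles $\Omega^l\to(\wedge^lE)(-l)\to\Omega^{l-1}$ and \eqref{serre} give triangles
\[\pi_*\Omega^l(\mu)\to\wedge^lE\otimes\Sym^{\mu-l}E\to\pi_*\Omega^{l-1}(\mu).\]
The second map, followed by the first map for $l-1$, is the Koszul differential. By induction on $l$, the first map is therefore the inclusion of the cycles.
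\end{proof}

\subsection{Derived blow-ups}
We recall the following from \cite{KR,H,HKR}. A closed embedding $Z\to X$ has a conormal complex $N^\vee=\mb L_{Z/X}[-1]$ and a functorial adic filtration $I^\bullet$ of $\mc O_X$. Here $I^n=\mc O_X$ for $n\leq0$, $I=I^1=\fib(\mc O_X\to\mc O_Z)$, and $I^n/I^{n+1}=\Sym^nN^\vee$. The Rees algebra $\bigoplus_{n\geq0}I^n$ is generated in degree one on $\mc H^0$.

Its projective spectrum is the blow-up $\alpha:B\to X$. This construction commutes with base change, and it is the usual blow-up for a regular embedding of classical schemes. The exceptional divisor is $D=\mb P(N^\vee)$, with $\mc O(-D)|_D=\mc O(1)$.

A virtual Cartier divisor is the derived zero locus of a section of a line bundle. A $T$-point of $B$ consists of a map $T\to X$, a virtual Cartier divisor $D\to T$, and a lift $D\to Z$ that is \emph{strict}. Strictness means that the induced map $I|_T\to\mc O_T(-D)$ is surjective on $\mc H^0$.

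\begin{lemma}[{Zhao \cite[Theorems 1.2 and 1.3]{Z4}}]\label{vanishing}
Let $Z$ and $X$ be quasi-smooth, and let $c$ be the rank of $N^\vee$. Then $\alpha$ is proper, and $B$ is quasi-smooth of the same virtual dimension as $X$. The natural maps $I^n\to\alpha_*\mc O(-nD)$ form a map of filtrations, and they are isomorphisms for $n>-c$.
\end{lemma}
\begin{proof}
We recall the argument. Properness holds because $\mc H^0(I)$ is finitely generated. The stack $D=\mb P(N^\vee)$ is quasi-smooth, so the triangle $\mc O_D(-D)\to\mb L_B|_D\to\mb L_D$ gives the assertion about $B$.

Let $K_n$ be the cone of the $n$-th map. By \eqref{serre} applied to $D$, the map $K_{n+1}\to K_n$ is invertible for $n>-c$. Locally on $X$, each cohomology module of the Rees algebra is finitely generated over its $\mc H^0$, and $\alpha$ has finite cohomological dimension. Serre's theorem thus gives $\mc H^a(K_n)=0$ for fixed $a$ and large $n$. Hence $K_n=0$ for $n>-c$.
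\end{proof}

\subsection{The lowest cohomology of a dualizing complex}
\begin{lemma}\label{lowest}
Let $X$ be a quasi-smooth derived scheme of finite type. Let $\nu:Y\to X$ be a closed embedding of a classical Gorenstein scheme of pure dimension $d$, with canonical bundle $K_Y$. Suppose that $Y\to X^{\cl}$ is an isomorphism outside a closed subset of dimension less than $d$. Then $\omega_X$ lies in degrees $\geq-d$, and $\mc H^{-d}(\omega_X)=\nu_*K_Y$.
\end{lemma}
\begin{proof}
The complex $J=\fib(\mc O_X\to\nu_*\mc O_Y)$ lies in degrees $\leq0$. Its support has dimension at most $d$, and the support of $\mc H^0(J)$ has dimension less than $d$. The dual of a sheaf of dimension $s$ lies in degrees $\geq-s$. So $\mb DJ$ lies in degrees $>-d$. Now use the triangle $\nu_*K_Y[d]\to\omega_X\to\mb DJ$.
\end{proof}

\section{Nested, triple, and quadruple moduli stacks}\label{s3}

\subsection{The nested stack}
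The stack $\mf M$ is open in the stack of perfect complexes \cite{TV}. It is a quasi-smooth derived Artin stack with affine diagonal.

A $T$-point $(x,A)$ of $\mc P=S\times B\mb G_m$ defines a perfect complex $x_*A$ on $T\times S$, supported on the graph of $x$. Its determinant is trivial, since the universal such complex lives on a smooth stack and is supported in codimension two. If $F|_x$ denotes restriction to the graph, then relative to $T$ we have
\begin{equation}\label{adj}
\mathrm{RHom}(F,x_*A)=(F|_x)^\vee\otimes A,\qquad \mathrm{RHom}(x_*A,F)=q^{-1}A^{-1}\otimes F|_x[-2].
\end{equation}
By definition, a $T$-point of $\mf Z$ is a point $(x,\mc L)\in\mc P(T)$ together with a fiber sequence $F_{-1}\to F_0\to x_*\mc L$, where $F_{-1},F_0\in\mf M(T)$.

The involution $\sigma F=q\otimes F^\vee[1]$ exchanges the stacks $\mf M$ of ranks $r$ and $-r$. It sends the sequence above to $\sigma F_0\to\sigma F_{-1}\to x_*\mc L^{-1}$.

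\begin{lemma}[cf.\ \cite{N1,J}]\label{hecke}
The map $(F_0,x)$ identifies $\mf Z$ with $\mb P(\mc U)$, with $\mc O(1)=\mc L$. The map $(F_{-1},x)$ identifies $\mf Z$ with $\mb P(q\,\mc U^\vee[1])$, with $\mc O(1)=\mc L^{-1}$.
\end{lemma}
\begin{proof}
Let $F_0\in\mf M$. The fiber of a map $F_0\to\mb C_x$ has Tor-amplitude $[-1,1]$. It has Tor-amplitude $[-1,0]$ exactly when the map is non-zero.

For $F$ of Tor-amplitude $[-1,0]$, the sheaf $\mc Ext^{-1}(F,F)$ is locally the kernel of a map of vector bundles, so it is reflexive. Therefore $\Ext^{-1}(F,F)$ and $\Ext^3(F,F)=\Ext^{-1}(F,qF)^*$ depend only on the restriction of $F$ to $S\setminus\{x\}$. The first assertion now follows from \eqref{adj}. The second follows by applying $\sigma$.
\end{proof}

From now on $\pi:\mf Z\to\mf M\times S$ is the map $(F_0,x)$, and $\Omega$ is its cotangent complex.

\subsection{The triple stacks}
Let $\mf Z_\pm$ be the two fiber products $\mf Z\times_{\mf M}\mf Z$ that classify the following pairs of sequences:
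\begin{align*}
\mf Z_+:&\quad F_{-1}\to F_0\to x_*A_+,&&F_{-1}\to F_0'\to y_*B_+;\\
\mf Z_-:&\quad F_0\to F_1\to y_*B_-,&&F_0'\to F_1\to x_*A_-.
\end{align*}
Let $\theta_\pm=(F_0,F_0',x,y)$. Base change and the projection formula give
\begin{equation}\label{kernels}
f_ie_j=\theta_{+*}\Lambda_+,\qquad e_jf_i=\theta_{-*}\Lambda_-,\qquad \Lambda_\pm=A_\pm^jB_\pm^{i-r}.
\end{equation}
Each map $(F_0,x,y):\mf Z_\pm\to\mf M\times S\times S$ is a composition of two projectivizations, of ranks $r$ and $-r$. Hecke modifications preserve determinants. So by \eqref{serre} the relative dualizing complexes are
\begin{equation}\label{omega}
\omega_\pm=\varpi\otimes(A_\pm B_\pm)^{-r},\qquad \varpi=\det(F_0|_x)\det(F_0|_y)\,q_y^{-r}[-2].
\end{equation}

Let $\Delta_\pm:\mf Z\to\mf Z_\pm$ be the diagonals, with adic filtrations $I_\pm^\bullet$. Their conormal complexes $N_\pm^\vee$ are the cotangent complexes of the two maps $\mf Z\to\mf M$. They have ranks $1\mp r$.

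\begin{lemma}\label{W}
Both $\Delta_\pm$ factor through the zero section of $W=\Spec_{\mf Z}\Sym(q[2])$, in such a way that the following hold.
\begin{enumerate}
\item The restriction of $\theta_+$ to $W$ is the projection to $\mf Z$ followed by $\Delta\pi$. On $W$ we have $A_+\cong B_+\cong\mc L$.
\item We have $N_+^\vee=q\,\Omega^\vee[1]$. The map of conormal complexes induced by $W\to\mf Z_+$ lies in a triangle $q\mc L\otimes\mc U^\vee[1]\to N_+^\vee\to q[2]$.
\item Let $V=A_-^{-1}\otimes F_0|_x$. Then $W\to\mf Z_-$ is the derived zero locus of the cosection $V\to\mc O$ given by $F_0\to F_1\to x_*A_-$. The induced map $V\to I_-$ is surjective on $\mc H^0$, and there is a triangle $V|_{\mf Z}\to N_-^\vee\to q[2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mf C$ be the derived stack of sheaves of length one on $S$. We first recall its structure. Put $\widetilde S=\Spec_S(\mc O\oplus q[1])$. Deformations of $\mc O_{\Delta_S}$ to $\widetilde S\times S$ are classified by $\Ext^2_{S\times S}(\mc O_{\Delta_S},q\mc O_{\Delta_S})$. By the Hochschild--Kostant--Rosenberg theorem, this group surjects onto $H^0(\wedge^2T_S\otimes q)=\mb C$. A lift of $1$ defines a map $\widetilde S\times B\mb G_m\to\mf C$. It is invertible on truncations and on tangent complexes, hence invertible. In particular, $\mc P\to\mf C$ has a retraction.

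Let $\widetilde{\mf Z}$ classify sequences $F_{-1}\to F_0\to Q$ with $F_{-1},F_0\in\mf M$ and $Q\in\mf C$. Then $\mf Z=\widetilde{\mf Z}\times_{\mf C}\mc P$. Define
\[W=\mf Z\times_{\widetilde{\mf Z}}\mf Z=\mf Z\times_{\widetilde S}S=\Spec_{\mf Z}\Sym(q[2]).\]
It maps to both $\mf Z_\pm$. The retraction extends $x$ and $\mc L$ to $\widetilde{\mf Z}$, which proves (1).

The relative tangent complex of $F_{-1}:\widetilde{\mf Z}\to\mf M$ is $\mathrm{RHom}(Q,F_0)[1]$. It maps to $T_{\mf C}=\mathrm{RHom}(Q,Q)[1]$ through $F_0\to Q$. The cone of $T_{\mc P}\to T_{\mf C}$ is the top cohomology $q^{-1}[-1]$. By \eqref{adj}, the dual of $N_+^\vee$ is therefore
\[\fib\bigl(q^{-1}\mc L^{-1}\otimes\mc U[-1]\to q^{-1}[-1]\bigr)=q^{-1}\Omega[-1],\]
the map being induced by $\mc U\to\mc L$. Dualizing this triangle gives the cotangent triangle of $\mf Z\to\widetilde{\mf Z}\to\mf M$, which proves (2).

A nullhomotopy of $F_0\to x_*A_-$ is a map $y_*B_-\to x_*A_-$ under $F_1$. Such a map is non-zero on every geometric fiber, so it is invertible. Thus the zero locus in (3) is $W$. Its conormal complex is $V$, and $V\to I_W$ is surjective on $\mc H^0$. The cone of $I_W\to I_-$ is $\Sym^{\geq1}(q[2])$, which lies in degrees $\leq-2$. This proves the surjectivity in (3). The triangle in (3) is the conormal triangle of $\mf Z\to W\to\mf Z_-$.
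\end{proof}

\subsection{The quadruple stack}
A \emph{gluing datum} on $T$ consists of a virtual Cartier divisor $D\to T$, two points $(x,A_-),(y,B_-)\in\mc P(T)$, and an isomorphism between their restrictions to $D$. Let $Q$ be the common restriction of $x_*A_-$ and $y_*B_-$ to $D\times S$, pushed forward to $T\times S$. Put
\[E=x_*A_-\times_Qy_*B_-,\qquad A_+=A_-(-D),\qquad B_+=B_-(-D).\]
There are two fiber sequences
\[x_*A_+\to E\to y_*B_-,\qquad y_*B_+\to E\to x_*A_-.\]

Let $\mf Y(T)$ be the space of gluing data together with a fiber sequence $F_{-1}\to F_1\to E$, where $F_{\pm1}\in\mf M(T)$. Set
\[F_0=\fib(F_1\to y_*B_-),\qquad F_0'=\fib(F_1\to x_*A_-).\]
We obtain sequences $F_{-1}\to F_0\to x_*A_+$ and $F_{-1}\to F_0'\to y_*B_+$. So $F_0$ and $F_0'$ have Tor-amplitude in $[-1,1]\cap[-2,0]$. They lie in $\mf M$ by the proof of Lemma \ref{hecke}. This defines maps $\alpha_\pm:\mf Y\to\mf Z_\pm$ with $\theta_+\alpha_+=\theta_-\alpha_-$. Denote this composite by $\theta$.

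\begin{theorem}\label{blowup}
The map $\alpha_\pm$ is the derived blow-up of $\mf Z_\pm$ along $\Delta_\pm$. In both cases the exceptional divisor is $D$.
\end{theorem}
\begin{proof}
Consider a map $T\to\mf Z_-$, a virtual Cartier divisor $D\to T$, and a lift of $D$ to the diagonal. These data amount to an object $F_1\in\mf M(T)$, a gluing datum, nowhere zero maps from $F_1$ to $x_*A_-$ and $y_*B_-$, and a homotopy between the two composites $F_1\to Q$. The last three items are exactly a map $F_1\to E$ with nowhere zero components.

Let $a:F_0\to x_*A_+$ be the induced map on the fibers over $y_*B_-$. Then $\fib(F_1\to E)=\fib(a)$. By Lemma \ref{hecke}, our data define a point of $\mf Y$ if and only if $a$ is nowhere zero.

The map $a$ is the lift of $F_0\to x_*A_-$ determined by its nullhomotopy on $D$. That nullhomotopy is the one classified by $D\to\mf Z\to W$. So under \eqref{adj} the map $a$ becomes the composite
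\[V|_T\to I_-|_T\to\mc O_T(-D).\]
By Lemma \ref{W}(3), it is nowhere zero exactly when the lift of $D$ is strict. This proves the assertion for $\alpha_-$, in every rank.

For $\alpha_+$, note that $E$ is the preimage of the diagonal $Q\to Q\oplus Q$ in $x_*A_-\oplus y_*B_-$. Hence there is a fiber sequence
\[Q[-1]\xrightarrow{(\partial,\partial)}x_*A_+\oplus y_*B_+\to E.\]
The functor $\sigma(-)[1]$ takes $\partial:Q[-1]\to x_*A_+$ to the restriction map $x_*A_+^{-1}\to x_*A_+^{-1}|_D$, and similarly for $B_+$. Thus $\sigma(E)[1]$ is glued from $(x,A_+^{-1})$ and $(y,B_+^{-1})$ along $D$, by $-1$ times the induced isomorphism of line bundles. This operation on gluing data is invertible. Sending $F_{-1}\to F_1\to E$ to $\sigma F_1\to\sigma F_{-1}\to\sigma(E)[1]$ therefore identifies the stacks $\mf Y$ of ranks $r$ and $-r$. It preserves $D$ and exchanges $\alpha_+$ with $\alpha_-$, up to relabeling $x$ and $y$. The assertion for $\alpha_+$ follows.
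\end{proof}

By \eqref{kernels} and \eqref{omega}, on $\mf Y$ we have
\begin{equation}\label{twist}
\Lambda_-=\Lambda_+((m-r)D),\qquad\omega_+=\omega_-(2rD).
\end{equation}
Lemma \ref{vanishing} gives
\begin{equation}\label{push}
\alpha_{+*}\mc O(-nD)=I_+^n\quad(n\geq r),\qquad\alpha_{-*}\mc O(-nD)=I_-^n\quad(n\geq-r).
\end{equation}

\subsection{Comparison with moduli schemes}\label{schemes}
Let $r\geq1$. The quotient $\widetilde{\mc M}_k=\mf M_k^s/B\mb G_m$ is a quasi-smooth derived scheme with truncation $\mc M_k$.

Assume \eqref{AS}, and let $u:\mc M_k\to\mf M_k^s$ classify a universal sheaf. If $c_1(q)\cdot H<0$, then $\Ext^2(F,F)=0$, so $\widetilde{\mc M}_k=\mc M_k$. If $q\cong\mc O$, then $\Ext^2(F,F)=H^2(\mc O_S)\cdot\mathrm{id}$. A generator of $H^2(\mc O_S)$ defines a line bundle on $\Spec(\mb C\oplus\mb C[1])\times S$. Tensoring with it gives a map
\[\mc M_k\times\Spec(\mb C\oplus\mb C[1])\to\widetilde{\mc M}_k,\]
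which is invertible on truncations and tangent complexes, hence invertible. In both cases we get a map $\rho:\mf M_k^s\to\widetilde{\mc M}_k\to\mc M_k$ with $\rho u=\mathrm{id}$.

We transfer kernels to $\mc M_k$ by applying $u^*$ in the variable $F_0$ and $\rho_*$ in the variable $F_0'$. This exact functor sends $\Delta_*K$ to $\Delta_*u^*K$. Under \eqref{AS}, the projectivizations of Lemma \ref{hecke} over $\mc M_k\times S$ are the classical nested schemes \cite{N2}. So $\mc M_k\times_{\mf M}\mf Z_\pm$ is the derived fiber product of two nested schemes over $\mc M_{k\pm1}$. The transferred kernels are the direct images of $\Lambda_\pm$ from these products, normalized so that $F_0$ is the chosen universal sheaf. They are the kernels denoted $f_ie_j$ and $R\iota_*e_jf_i$ in \cite{Z2}.

\section{The main theorem}\label{s4}

\begin{theorem}\label{detailed}
Let $r\geq0$. Then
\[e_jf_i\cong\begin{cases}
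\theta_{+*}\sHom(I_+^m,\Lambda_+)&m>0,\\
\theta_{+*}(I_+^{r}\otimes\Lambda_+)&m=0,\\
\theta_{+*}(I_+^{|m|}\otimes\Lambda_+)&m<0.
\end{cases}\]
The maps $I_+^n\to\mc O$ induce the triangles of Theorem \ref{A}, and the adic filtration induces the filtration of $C_{i,j}$. For $m=0$, the induced map $e_jf_i\to f_ie_j$ has a left inverse, and its cone is $\bigoplus_{l=0}^{r-1}\Delta_*h_0^l$.
\end{theorem}

\subsection{The graded pieces}
Put $\mathrm{gr}^l=I_+^l/I_+^{l+1}$. For $m\neq0$ and $l\geq|m|$, set $h_m^l=0$.

\begin{proposition}\label{graded}
Let $r\geq0$. For $0\leq l<|m|+r$ we have
\begin{align*}
\theta_{+*}(\mathrm{gr}^l\otimes\Lambda_+)&\cong\Delta_*h_m^l&&\text{if }m<0,\\
\theta_{+*}\sHom(\mathrm{gr}^l,\Lambda_+)[1]&\cong\Delta_*h_m^l&&\text{if }m>0.
\end{align*}
If $m=0$, then $\theta_{+*}(\mc O/I_+^r\otimes\Lambda_+)\cong\bigoplus_{l=0}^{r-1}\Delta_*h_0^l$.
\end{proposition}
\begin{proof}
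We have $\theta_+\Delta_+=\Delta\pi$ and $\Delta_+^*\Lambda_+=\mc L^{m-r}$. By Lemma \ref{W}(2), $\mathrm{gr}^l=\Delta_{+*}(q^l(\Omega^l)^\vee[l])$.

Let $m<0$. Since $\mc L^{-r}=\det(\mc U)^{-1}\omega_\pi[1-r]$, duality for $\pi$ gives
\[\pi_*\bigl(q^l(\Omega^l)^\vee\mc L^{m-r}[l]\bigr)=q^l\det(\mc U)^{-1}\bigl(\pi_*\Omega^l(|m|)\bigr)^\vee[1-r+l].\]
This is $h_m^l$ by Lemma \ref{bott}.

Let $m>0$. By \eqref{serre} and \eqref{omega},
\[\Delta_+^!\mc O=\omega_{\mf Z}\otimes\Delta_+^*\omega_{\mf Z_+}^{-1}=q^{r-1}\det(\mc U)^{-1}\mc L^r[r-1].\]
So $\sHom(\mathrm{gr}^l,\Lambda_+)[1]$ is $\Delta_{+*}$ of $q^{r-1-l}\det(\mc U)^{-1}\Omega^l(m)[r-l]$. Lemma \ref{bott} applies again.

Let $m=0$. We may assume $r\geq1$. The adic filtration of the zero section in $W$ is $\Sym^{\geq\bullet}(q[2])$. By Lemma \ref{W}(1), restriction to $W$ gives a filtered map
\[\theta_{+*}(\mc O/I_+^r\otimes\Lambda_+)\to\bigoplus_{l=0}^{r-1}\Delta_*\pi_*(q^l\mc L^{-r})[2l]=\bigoplus_{l=0}^{r-1}\Delta_*h_0^l.\]
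On graded pieces it is induced by $\Sym^lN_+^\vee\to q^l[2l]$. By Lemma \ref{W}(2), the fiber of this map is filtered by the complexes
\[\Sym^t(q\mc L\otimes\mc U^\vee[1])\otimes q^{l-t}[2l-2t],\qquad1\leq t\leq l.\]
After twisting by $\mc L^{-r}$, each is $\mc L^{t-r}$ times a pullback under $\pi$. Since $-r<t-r<0$, its direct image vanishes by \eqref{serre}. So the filtered map is an isomorphism.
\end{proof}

\subsection{The proof of Theorems \ref{detailed} and \ref{A}}
\begin{proof}[Proof of Theorem \ref{detailed}]
Let $m\leq0$. By \eqref{twist} and \eqref{push},
\[e_jf_i\cong\theta_*\Lambda_-\cong\theta_*\Lambda_+(-(|m|+r)D)\cong\theta_{+*}(I_+^{|m|+r}\otimes\Lambda_+).\]
If $m<0$, Proposition \ref{graded} shows that the steps $|m|\leq l<|m|+r$ of the filtration have zero direct image. So we may replace $|m|+r$ by $|m|$. The remaining steps give the asserted graded pieces.

If $m=0$, we obtain the splitting as in \cite{Z2}. The composite
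\[e_jf_i\cong\theta_{+*}(I_+^r\otimes\Lambda_+)\to\theta_{+*}\Lambda_+\to\theta_*\alpha_+^*\Lambda_+\]
is $\theta_*$ applied to $\Lambda_-\to\Lambda_-(rD)$. It is invertible by \eqref{push}, because $I_-^0=I_-^{-r}$. Hence the first arrow has a left inverse. Proposition \ref{graded} computes its cone.

Let $m>0$, and put $\mc K=\alpha_-^*\mb D\Lambda_-$. By \eqref{twist}, $\mc K=(\alpha_+^*\mb D\Lambda_+)(-(m+r)D)$. So \eqref{push} gives
\[\alpha_{-*}\mc K=\mb D\Lambda_-,\qquad\alpha_{+*}\mc K=I_+^{m+r}\otimes\mb D\Lambda_+.\]
Dualizing, we get $\alpha_{-*}\mb D\mc K=\Lambda_-$ and $\alpha_{+*}\mb D\mc K=\sHom(I_+^{m+r},\Lambda_+)$. Therefore
\[e_jf_i\cong\theta_*\mb D\mc K\cong\theta_{+*}\sHom(I_+^{m+r},\Lambda_+).\]
As before, Proposition \ref{graded} lets us replace $m+r$ by $m$ and identifies the graded pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It remains to treat $r<0$. The involution $\sigma$ takes $e_j$ and $f_i$ in rank $r$ to $f_{-r-j}$ and $e_{r-i}$ in rank $-r$. It thus replaces $(r,m,\mc U)$ by $(-r,-m,q\,\mc U^\vee[1])$. We have $\det(q\,\mc U^\vee[1])^{-1}=q^r\det(\mc U)^{-1}$, and a shift transposes hooks. So this substitution exchanges the two lines of \eqref{hooks}, with $l$ replaced by $|m|-1-l$. For $m=0$ it turns $h_0^l$ into $h_0^{l+r}$. The assertions now follow from Theorem \ref{detailed} in rank $-r$.
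\end{proof}

\section{Optimality and uniqueness}\label{s5}

\subsection{Test families}
Let $r\geq1$ and $\mc M_{k-1}\neq\emptyset$. Start from the double dual of a sheaf in $\mc M_{k-1}$, and modify it at distinct points. This gives $G\in\mc M_{k-1}$ that is locally isomorphic to $\mc O^r$ or to $\mc O^{r-1}\oplus\mf m_p$.

Let $P=\mb P_S(G)$. Near a singular point of $G$ it is the hypersurface $s_1t_2=s_2t_1$ in $S\times\mb P^r$, where $s_1,s_2$ are local coordinates on $S$. So $P$ is a classical, integral, Gorenstein projective scheme of dimension $r+1$. It is the Quot scheme of subsheaves $F_w\subset G$ of colength one.

By stability, $\Hom(F_w,G)\subset\operatorname{End}(G^{\vee\vee})=\mb C$. Hence $w\mapsto F_w$ is injective, and so is its tangent map $\Hom(F_w,G/F_w)\to\Ext^1(F_w,F_w)$. Thus $P$ is a closed subscheme of $\mc M_k\times S$.

We choose a subvariety $Z$ of a fiber $P_p$ in one of three ways:
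\begin{enumerate}
\item[(a)] $G$ is locally free at $p$, and $Z$ is a point;
\item[(b)] $r\geq2$, $G$ is locally free at $p$, and $Z$ is a line;
\item[(c)] $r=1$, $k\geq2$, $G$ is singular at $p$, and $Z$ is the line $P_p$ or a point of it.
\end{enumerate}
In each case $P$ is smooth along $Z$. For $z\in Z$, the sheaf $F_z$ has $r+1$ minimal generators at $p$: it is locally $\mc O^{r-1}\oplus\mf m_p$ or an ideal of colength two. The map $z\mapsto(F_z,p)$ therefore satisfies
\begin{equation}\label{local}
\mc U|_Z\cong\mc O^{r+1}\oplus\mc O[1]\quad\text{locally on }Z.
\end{equation}
Let $\Gamma\subset Z\times P$ be the graph of the inclusion, with classical ideal $\mc I$. It is regularly embedded of codimension $r+1\geq2$. Consequently
\begin{equation}\label{units}
\text{every invertible function on }(Z\times P)\setminus\Gamma\text{ is constant.}
\end{equation}

Put $M=\widetilde{\mc M}_k$. For a kernel $K$ on $\mf M_k^s$, define $\Psi K$ on $Z\times M\times S$ as follows: pull back the variables $(F_0,y)$ to $Z$, and push forward the variable $F_0'$ to $M$. Then $\Psi\Delta_*K=\gamma_*(K|_Z)$, where $\gamma$ is the embedding of $\Gamma\cong Z$. We regard sheaves on $Z\times P$ as sheaves on $Z\times M\times S$.

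For kernels on $\mc M_k$, take $M=\mc M_k$ instead. The universal sheaf differs from the family $F_z$ by a line bundle on $Z$. This twists both $\Lambda_\pm$ by the $(m-r)$-th power of that line bundle, and changes nothing below.

\begin{proposition}\label{test}
Let $m>0$. The complexes $\Psi(e_jf_i)$ and $\Psi(f_ie_j)$ lie in degrees $\geq-r-1$. There is a line bundle $\mc R_{i,j}$ on $Z\times P$ with
\[\mc H^{-r-1}\Psi(e_jf_i)\cong\mc R_{i,j},\qquad\mc H^{-r-1}\Psi(f_ie_j)\cong\mc I^m\mc R_{i,j}.\]
Moreover, $\mc R_{i+n,j-n}\cong\mc R_{i,j}\otimes(\mc O_P(n)|_Z\boxtimes\mc O_P(-n))$.
\end{proposition}
\begin{proof}
Let $X_\pm$ and $\mf Y_Z$ be the base changes of $\mf Z_\pm$ and $\mf Y$ to $Z$ along $(F_0,y)$. The $X_\pm$ are proper quasi-smooth derived schemes of virtual dimension $\dim Z$. Write $\omega_{X_\pm}=K_\pm[\dim Z]$.

By \eqref{local}, the truncation of $\mb P(q\,\mc U^\vee[1]|_Z)$ is $Z$, and it carries the family $F_z\subset G$. Hence $X_-^{\cl}=Z\times P$. The pullback of $\Delta_-$ to $Z\times P$ is $\Gamma$. By Theorem \ref{blowup} and base change, $Y=\mf Y_Z^{\cl}$ is the ordinary blow-up $\beta:Y\to Z\times P$ along $\Gamma$. It is Gorenstein of dimension $\dim Z+r+1$, and $K_Y=\beta^*K_{Z\times P}(rD)$.

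The proper map $\nu:Y\to X_+^{\cl}$ is an isomorphism away from $\Delta_+$. Over $\Delta_+$, its classical fibers are the projectivizations of the fibers of $\mc H^0(N_+^\vee)$. These are reduced points, by Lemma \ref{W}(2) and \eqref{local}. So $\nu$ is a closed embedding. The part of $X_+^{\cl}$ lying in $\Delta_+$ is a $\mb P^r$-bundle over $Z$, which has dimension $\dim Y-1$.

Lemma \ref{lowest} thus applies to $Z\times P\to X_-$ and to $Y\to X_+$. It shows that both $\Lambda_\pm$ lie in degrees $\geq-r-1$, with
\begin{align*}
\mc H^{-r-1}(\Lambda_-)&=\Lambda_-\otimes K_{Z\times P}\otimes K_-^{-1}=:\mc R_{i,j},\\
\mc H^{-r-1}(\Lambda_+)&=\nu_*(\Lambda_+\otimes K_Y\otimes K_+^{-1})=\nu_*\bigl(\beta^*\mc R_{i,j}(-mD)\bigr).
\end{align*}
The last equality uses \eqref{twist}: the coefficient of $D$ is $(r-m)+r-2r=-m$. Direct image is left exact and $\beta_*\mc O(-mD)=\mc I^m$, so the two formulas follow. The last assertion holds because $B_-=\mc O_P(1)|_Z\boxtimes\mc O$ and $A_-=\mc O\boxtimes\mc O_P(1)$ on $Z\times P$.
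\end{proof}

\subsection{The proof of Theorem \ref{B}}
\begin{proof}
We first let $m>0$. Write $\mc H(K)=\mc H^{-r-1}(\Psi K)$ and $\mc R=\mc R_{i,j}$.

(1) Let $Z$ be a point, so that $\mc I$ is a maximal ideal. Let $\jmath$ be the inclusion of the complement of $\Gamma$. After applying $\Psi$, elementary morphisms become invertible off $\Gamma$. So a zigzag identifies $\jmath^*\mc H(K)$ with $\jmath^*\mc R$ for each of its terms $K$. Let $\mf a(K)$ be the image of $\mc H(K)$ in the underived direct image $\jmath_*\jmath^*\mc R$. By Proposition \ref{test} and \eqref{units},
\[\mf a(e_jf_i)=\mc R,\qquad\mf a(f_ie_j)=\mc I^m\mc R.\]
If $K\to K'$ is elementary, the cokernel of $\mc H(K)\to\mc H(K')$ is an $\mc O_\Gamma$-module. Hence
\[\mc I\,\mf a(K')\subset\mf a(K)\subset\mf a(K').\]
A zigzag with $n$ arrows therefore gives $\mc I^n\mc R\subset\mc I^m\mc R$, so $n\geq m$. If the extension of two consecutive graded pieces were split, the composite of the two corresponding arrows would be elementary. That would give a zigzag with $m-1$ arrows.

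(2) Keep $Z$ a point. Apply $\mc H$ to such an isomorphism, and divide by the sections supported on $\Gamma$. We get $\mc I^m\mc R\cong\mc R$, which contradicts \eqref{units}.

(3) Let $Z$ be a line, as in (b) or (c). We claim that
\begin{equation}\label{thick}
\mc H(C_{i,j})\cong\mc R/\mc I^m\mc R.
\end{equation}
The hook $\mb S_{(m-l,1^l)}\mc U$ is a summand of $\wedge^l\mc U\otimes\Sym^{m-l}\mc U$. By \eqref{local}, this product is locally on $Z$ a sum of shifted vector bundles. Its lowest term is $\Sym^{m-l-1}(\mc O^{r+1})$, in degree $-l-1$. So $h_m^l|_Z$ lies in degrees $\geq-r-1$. The filtration of $C_{i,j}$ now shows that $\mc H(C_{i,j})$ is torsion-free over $Z$, hence locally free over $Z$, of rank at most
\[\sum_{t=0}^{m-1}\dim\Sym^t(\mb C^{r+1})=\operatorname{rank}_{\mc O_Z}(\mc R/\mc I^m\mc R).\]

The map $\mc H(f_ie_j)\to\mc H(e_jf_i)$ is invertible off $\Gamma$. By \eqref{units}, its image is $\mc I^m\mc R$. The triangle thus gives an injection $\mc R/\mc I^m\mc R\to\mc H(C_{i,j})$. We show that it remains injective on the fiber over every $z\in Z$.

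Let $\Psi_z$ be the functor attached to the point $z$. The base change map $\mc R|_{z\times P}\to\mc H^{-r-1}\Psi_z(e_jf_i)$ is injective, since $z$ is a Cartier divisor in $Z$. By the formula for $\mc R$, its source and target are isomorphic line bundles on $P$. So it is invertible. The map from its target to $\mc H^{-r-1}\Psi_z(C_{i,j})$ has kernel $\mf m_z^m\mc R|_{z\times P}$, by Proposition \ref{test} and \eqref{units} for the point $z$. The composite factors through the fiber of $\mc H(C_{i,j})$ at $z$. This proves injectivity on fibers, and the rank bound gives \eqref{thick}.

Suppose that $C_{i,j}\cong C_{i+n,j-n}$. By \eqref{thick} and Proposition \ref{test}, the line bundle $\mc O(n)\boxtimes\mc O(-n)$ is trivial on the subscheme defined by $\mc I^m$. Since $m\geq2$, it is trivial on the first infinitesimal neighborhood $Z^{(1)}$ of the diagonal in $Z\times Z$. Its class in
\[\ker\bigl(\operatorname{Pic}Z^{(1)}\to\operatorname{Pic}Z\bigr)=H^1(Z,\Omega_Z^1)\]
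is $\pm c_1(\mc O_Z(n))$, because a transition function $g$ contributes the cocycle $1\pm d\log g$. Hence $n=0$.

Now let $m<0$. The arguments above use only the objects $\Psi(f_ie_j)$ and $\Psi(e_jf_i)$, direct images under $\gamma$, and the graded pieces of $\Psi C_{i,j}$. On bounded coherent complexes on $Z\times M\times S$, consider the anti-equivalence
\[\mb D'=\mb D(-)\otimes(\varpi\otimes\omega_{Z\times S})^{-1}.\]
By \eqref{omega} and properness of $X_\pm$, it sends $\Psi(f_ie_j)$ to $\Psi(f_{r-i}e_{-r-j})$ and $\Psi(e_jf_i)$ to $\Psi(e_{-r-j}f_{r-i})$. It preserves direct images of perfect complexes under $\gamma$, and it sends $\gamma_*h_m^l$ to $\gamma_*h_{-m}^l[-1]$. The new indices add up to $-m>0$, so the previous arguments apply.
\end{proof}

\begin{remark}\label{sharp}
Let $\mc D=\det R\Gamma(S,F)$, a line bundle on $\mf M$. Since $B_+A_+^{-1}=\theta_+^*(\mc D^{-1}\boxtimes\mc D)$, formula \eqref{jets} gives
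\[C_{i+1,j-1}\cong C_{i,j}\otimes(\mc D^{-1}\boxtimes\mc D).\]
This twist is trivial on the diagonal, so it does not affect the graded pieces or the class in $K$-theory. It has no effect at all if $|m|=1$. It also has no effect on $\mc M_1=S$ when $S=\mb P^2$, $r=1$ and $c_1=0$, because $\mc D$ is then trivial. So neither hypothesis of Theorem \ref{B}(3) can be dropped.
\end{remark}

\subsection{The proof of Theorem \ref{C}}
Assume \eqref{AS}. In this subsection $\mf Z_\pm$ and $\mf Y$ denote their base changes along $u$. They are proper and quasi-smooth of virtual dimension $d=\dim\mc M_k+2$. Write $\omega_{\mf Z_\pm}=K_\pm[d]$, and put
\[\mf Q=\mf Z_+\times_{\mc M_k\times\mc M_k\times S\times S}\mf Z_-.\]
The scheme $\mf Q^{\cl}$ classifies squares of inclusions $F_{-1}\subset F_0,F_0'\subset F_1$. Such a square commutes after a unique rescaling, since a slope stable sheaf stays simple off a finite set. Thus $\mf Q^{\cl}$ is Negu\c{t}'s quadruple space. By \cite{N2}, as recalled in \cite[Sections 3.2 and 3.3]{Z2}, it is smooth of dimension $d$. By the same references, the scheme $\mf Z^\bullet$ of flags $F_{-1}\subset F_0\subset F_1$ with both quotients at the same point is smooth of dimension $d-1$.

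\begin{lemma}\label{classical}
We have $\mf Y\cong\mf Q^{\cl}$, $D\cong\mf Z^\bullet$ and $K_{\mf Y}=K_-(rD)=K_+(-rD)$.
\end{lemma}
\begin{proof}
By Lemma \ref{W}(3), the blow-up $\mf Y$ is closed in $\mb P_{\mf Z_-}(V)$, and $D^{\cl}=\mb P(V|_{\mf Z})^{\cl}=\mf Z^\bullet$. This embedding records the map $a:F_0\to x_*A_+$, so it factors through $\mf Q$. Hence $\mf Y\to\mf Q$ is a closed embedding.

It is surjective on points. Indeed, a square with $F_0=F_0'$ lies in $\mf Z^\bullet$. A square with $F_0\neq F_0'$ has $F_{-1}=F_0\cap F_0'$, so it is determined by its image in $\mf Z_-\setminus\Delta_-$. As $\mf Q^{\cl}$ is reduced, $\mf Y^{\cl}=\mf Q^{\cl}$. Both $\mf Y$ and $D$ are quasi-smooth of the expected dimension, so they are classical.

The line bundles $K_{\mf Y}$ and $K_-$ agree off $D$, so they differ by a divisor supported on $D$. Let $n$ be its multiplicity along a component of $D=\mb P(N_-^\vee)$. The fibers of $D\to\mf Z$ are projective spaces of dimension at least $r\geq1$. On a line in such a fiber, $\mc O(D)$ has degree $-1$, and $K_D$ has degree $-r-1$ by \eqref{serre}. Adjunction gives $n=r$. The last equality follows from \eqref{twist}.
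\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Base change and Grothendieck duality for $\mf Q\to\mf Z_-$ give
\[\Hom(\theta_{+*}\Lambda_+,\theta_{-*}\Lambda_-)=H^0\bigl(\mf Q,\Lambda_+^{-1}\Lambda_-K_-^{-1}\otimes\omega_{\mf Q}[-d]\bigr).\]
By Lemmas \ref{lowest} and \ref{classical}, the complex on the right lies in degrees $\geq0$. Its $\mc H^0$ is the line bundle $\Lambda_+^{-1}\Lambda_-K_-^{-1}K_{\mf Y}=\mc O(mD)$ on $\mf Y$. The same argument applies with the two signs exchanged. We obtain
\[\Hom(f_ie_j,e_jf_i)=H^0(\mf Y,\mc O(mD)),\qquad\Hom(e_jf_i,f_ie_j)=H^0(\mf Y,\mc O(-mD)).\]

By \eqref{push} and \eqref{serre}, $H^0(\mc O_{\mf Y})=H^0(\mc O_{\mf Z_-})=R$. For $n>0$, the line bundle $\mc O_D(nD)$ is negative on the positive-dimensional fibers of $D\to\mf Z$, so it has no sections. Hence $H^0(\mc O(nD))=R$ for $n\geq0$. The divisor $D$ surjects onto $\mc M_{k-1}$, so it meets every connected component of $\mf Y$. Hence $H^0(\mc O(nD))=0$ for $n<0$. This proves the two formulas.

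Finally, $e_jf_i$ is a direct sum indexed by the connected components of $\mc M_{k-1}$. The computation above shows that, in the permitted direction, the space of morphisms between $f_ie_j$ and each summand is a line. Each summand is non-zero over $x\neq y$, where $\theta_-$ is injective and hence finite. So a morphism that is invertible off the diagonal is non-zero on each summand. Any two such morphisms differ by an automorphism of $e_jf_i$, and therefore have isomorphic cones.
\end{proof}

\end{document}
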